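\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ls}{\lesssim}
\newcommand{\Op}{\operatorname{Op}}
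\newcommand{\re}{\operatorname{Re}}

\title{\textbf{The small viscosity limit with Neumann boundary conditions beyond the totally incoming case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the small viscosity limit for quasilinear symmetric hyperbolic systems with Neumann conditions on a noncharacteristic boundary. Gu\`es, M\'etivier, Williams and Zumbrun justified this limit when all characteristics are incoming and of constant multiplicity. They left open the general case, including the well-posedness of the limiting hyperbolic problem.

For analytic coefficients and data of Gevrey class $2$, we prove uniform existence and convergence with no condition on signature or multiplicities. The index $2$ is optimal: there are data in every Gevrey class $s>2$ for which the limiting problem has no solution and the viscous solutions are unbounded in $H^1$. For Sobolev data we obtain a boundary layer expansion to all orders in two cases: when the boundary matrix is definite, with arbitrary multiplicities, and when it has arbitrary signature and the waves of zero normal frequency are nonglancing and of constant multiplicity. The nonglancing condition cannot be omitted, even for strictly hyperbolic systems.
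\end{abstract}

\tableofcontents

\section{Introduction}

A viscous regularization of a hyperbolic system selects boundary conditions for the inviscid limit. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} showed that Neumann conditions, which model insulated walls, select hyperbolic boundary conditions that still contain a normal derivative. Such conditions need not satisfy the uniform Lopatinski condition, and the usual maximal estimates are not available.

Write $x\ge0$ for the normal variable and $y=(t,y_1,\dots,y_{d-1})$ for the tangential variables. Set $\D_0=\D_t$, $\D_j=\D_{y_j}$, $\D_d=\D_x$, and
\[
L'_u=\sum_{j=0}^{d-1}A_j(u)\D_j,\qquad L_u=L'_u+A(u)\D_x,\qquad A_0=I,\quad A:=A_d .
\]
The problem we consider on $\Omega_T=\{t<T,\ x>0\}$ is
\begin{equation}\label{visc}
\cE(u):=L_uu-\eps\Delta u=f,\qquad \D_xu|_{x=0}=0,\qquad u=0\ \text{ in }t<0 .
\end{equation}
The main theorem of \cite{GMWZ} describes its solutions as $\eps\to0$ when $A>0$ and the characteristics have constant multiplicity. If outgoing modes are present, the rigorous theory in that paper is restricted to linear systems with constant coefficients. This leaves two questions (see \cite[Sections 1.2 and 1.7]{GMWZ}):

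\smallskip
(1) Is the limiting hyperbolic problem solvable for a general quasilinear system?

(2) Do the solutions of \eqref{visc} exist on a time interval independent of $\eps$ and converge?

\smallskip\noindent
We show that for general symmetric systems the answer depends on the regularity of $f$, and we determine the threshold. We also give a structural condition, allowing outgoing modes, under which Sobolev regularity is enough.

\subsection{The residual problem}

Let $\pi_\pm(u)$ be the projections onto the positive and negative eigenspaces of $A(u)$. Following \cite{GMWZ}, one looks for a solution of the form $u_0(y,x)+\eps u_1^*(y,x/\eps)+\cdots$. The first layer term is
\begin{equation}\label{layer}
u_1^*(y,z)=-e^{zA^b}(A^b)^{-1}\D_xu_0(y,0),\qquad A^b:=A(u_0(y,0)).
\end{equation}
It decays as $z\to\infty$ exactly when $\pi_+\D_xu_0=0$ on the boundary. So $u_0$ should solve the \emph{residual problem}
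\begin{equation}\label{res}
L_uu=f,\qquad \pi_+(u)\D_xu|_{x=0}=0,\qquad u=0\ \text{ in }t<0 .
\end{equation}
The boundary condition can also be written $\pi_+(u)(L'_uu-f)|_{x=0}=0$.

\subsection{Assumptions and main results}

Throughout, $\D^\alpha$ is a derivative in $y$, time included. We write $\nabla'=(\D_1,\dots,\D_{d-1})$ and $\nabla=(\nabla',\D_x)$.

\begin{ass}\label{H0}
The $N\times N$ matrices $A_j(u)$ are smooth and symmetric, and $A(u)$ is invertible on a connected open neighborhood $\cU$ of $0$. The source $f$ belongs to $H^\infty(\RR^{1+d}_+)$ and vanishes in $t<0$.
\end{ass}

\begin{ass}\label{H1}
One of the following holds.

(a) $A(u)$ is positive or negative definite on $\cU$.

(b) The eigenvalues $\lambda_k(u,\eta,\xi)$ of $\sum_{j=1}^{d-1}\eta_jA_j(u)+\xi A(u)$ have constant multiplicity near each point $(u,\eta,0)$ with $u\in\cU$, $\eta\ne0$, and
\begin{equation}\label{NG}
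\D_\xi\lambda_k(u,\eta,0)\ne0 .
\end{equation}
\end{ass}

\begin{thm}[Sobolev data]\label{T1}
Suppose Assumptions \ref{H0} and \ref{H1} hold.

(i) For some $T_0>0$ the problem \eqref{res} has a unique solution $u_0\in H^\infty(\Omega_{T_0})$ with values in a compact subset of $\cU$.

(ii) Let $T_0$ be any time for which such a solution exists. For small $\eps$ the problem \eqref{visc} has a solution $u^\eps\in H^\infty(\Omega_{T_0})$. There are $u_j\in H^\infty(\Omega_{T_0})$ and exponentially decaying profiles $u_j^*$ such that, with
\[
u^M_\eps=\sum_{j=0}^M\eps^j\big(u_j(y,x)+\eps u^*_{j+1}(y,x/\eps)\big),
\]
we have for all $M$ and $\alpha$
\begin{equation}\label{exp}
\|\D^\alpha(u^\eps-u^M_\eps)\|_{H^1\cap W^{1,\infty}(\Omega_{T_0})}\le C_{M,\alpha}\,\eps^{M+1}.
\end{equation}
In particular $\|u^\eps-u_0\|_{L^\infty(\Omega_{T_0})}\le C\eps$.
\end{thm}

\begin{rem}
1) The hypotheses of \cite{GMWZ} imply both (a) and (b). In that case the $u_j^*$ vanish and \eqref{exp} is the expansion obtained there. Case (a) removes the multiplicity hypothesis, and case (b) removes the totally incoming hypothesis. We take $f\in H^\infty$ for convenience. Each estimate uses only finitely many derivatives of $f$ and $u_0$.

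2) Condition (b) is empty when $d=1$. It also holds for the isentropic Euler equations in symmetric form near any noncharacteristic constant state, subsonic or supersonic, with inflow or outflow. Indeed, the left side of \eqref{NG} is then the normal velocity.
\end{rem}

We say that $f\in\cG^s$ if $f$ vanishes in $t<0$ and for every $m$ there is $C_m$ such that $\|\D^\alpha f\|_{H^m}\le C_m^{|\alpha|+1}|\alpha|!^{\,s}$ for all $\alpha$. The next result does not use Assumption \ref{H1}.

\begin{thm}[Gevrey data]\label{T2}
Suppose Assumption \ref{H0} holds, the $A_j$ are real analytic near $0$, and $f\in\cG^2$. There is $T_0>0$ such that, for small $\eps$, \eqref{visc} has a solution $u^\eps\in H^\infty(\Omega_{T_0})$ with
\begin{equation}\label{gev}
\|\D^\alpha u^\eps\|_{H^1(\Omega_{T_0})}\le C^{|\alpha|+1}|\alpha|!^{\,2}
\end{equation}
for all $\alpha$, where $C$ is independent of $\eps$. The problem \eqref{res} has a solution $u_0\in H^\infty(\Omega_{T_0})$ satisfying the same bounds, and $\|u^\eps-u_0\|_{L^\infty(\Omega_{T_0})}\le C\eps^{1/2}$.
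\end{thm}

\begin{thm}[Counterexamples]\label{T3}
Let $d=2$. In each of the following cases there are a system satisfying Assumption \ref{H0}, with $A_2$ constant and $A_1$ affine in $u$, and a source $f$ with this property: for every $T>0$, the problem \eqref{res} has no solution in $H^1(\Omega_T)$, and $\|u^\eps\|_{H^1(\Omega_T)}\to\infty$ as $\eps\to0$.

(I) $N=7$ and $f\in\bigcap_{s>2}\cG^s$.

(II) $N=3$, the system is strictly hyperbolic near $0$, and $f\in\bigcap_{s>3}\cG^s$.
\end{thm}

Example (I) shows that the index $2$ in Theorem \ref{T2} is optimal. Example (II) shows that \eqref{NG} cannot be dropped from Assumption \ref{H1}(b). In particular, the theorem of \cite{GMWZ} becomes false if $A>0$ is just replaced by $\det A\ne0$.

\subsection{Method and earlier work}

We start from the constant coefficient argument of \cite[Section 1.1]{GMWZ}, which is related there to Serre's filtering \cite{Se}. The derivative $\D_xu$ satisfies a Dirichlet condition and can be estimated first. It then controls the trace of $u$. With variable coefficients the equation for $\D_xu$ contains the terms $(\D_xA_j)\D_ju$. The two energy estimates then give only $\gamma^2\|u\|\ls\|\nabla'u\|+\cdots$, where $\gamma$ is the Laplace parameter. This is what leads to the Gevrey index $2$.

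Under Assumption \ref{H1}(b) we remove the loss by replacing $\D_x$ with a scalar operator that equals $\D_x$ on the boundary and whose symbol is transported along bicharacteristics. Transported weights were used by Coulombel \cite{Co} and Coulombel and Secchi \cite{CS} for weakly stable inviscid problems. See also \cite{BRSZ,Cor} for the WR class of such problems. Here the operator must also be compatible with the viscosity, uniformly in $\eps$. No Kreiss symmetrizers are needed. As in Masmoudi and Rousset \cite{MR}, we obtain the inviscid solution from uniform viscous estimates and compactness.

The counterexamples use waves trapped near the boundary and amplified at each reflection. For oblique derivative problems for the wave equation, the failure of $C^\infty$ well-posedness in convex domains was studied by Ikawa \cite{Ik}. We pass from growing modes to nonexistence by a closed graph argument of Lax--Mizohata type, with Ehrenpreis cutoffs. A threshold at Gevrey index $2$ also occurs, for different reasons, for the Prandtl equation \cite{GD,DG}.

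\subsection{Discussion and open problems}

Three points remain open. We do not characterize Sobolev well-posedness when $A$ is indefinite and the multiplicities vary. For systems of constant multiplicity, our results place the Gevrey threshold between $2$ and $3$ without locating it. Finally, we do not treat mixed Dirichlet--Neumann conditions or the physical viscosity of the Navier--Stokes equations. We have not tried to optimize the rate in Theorem \ref{T2}.

\section{The linear problem}

\subsection{Elementary estimates}

\begin{notation}
1. We take $0<\eps\le1$. We fix a compact set $\cK\subset\cU$ and $c>0$ with $|A^{-1}|\le1/(4c)$ on $\cK$, and set
\[
\phi=e^{-cx/\eps},\qquad \omega=1+\phi/\eps .
\]

2. $\|U\|$ and $\langle U\rangle$ are the $L^2$ norms of $e^{-\gamma t}U$ on $\Omega_T$ and on $\{t<T,\ x=0\}$. The sign $\ls$ allows constants independent of $\eps$ and $\gamma$.

3. We define
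\begin{gather*}
E(U)=\|\omega^{1/2}U\|+\sqrt\eps\,\|\nabla U\|,\qquad
\|F\|_*=\|F\|+\|\nabla'F\|+\|\omega^{-1/2}\D_xF\|,\\
|g|_{k,\omega}=\sum_{|\alpha|\le k}\big(\|\D^\alpha g\|_{L^\infty}+\|\omega^{-1}\D_x\D^\alpha g\|_{L^\infty}\big).
\end{gather*}
\end{notation}

We have
\begin{equation}\label{hardy}
\eps\omega\le2,\qquad \|\omega^{1/2}U\|\ls\|U\|+\langle U\rangle+\sqrt\eps\,\|\D_xU\|,\qquad \|\omega^{1/2}F\|\ls\|F\|_* .
\end{equation}
The second bound follows from $|U(x)|\le|U(0)|+\sqrt x\,\|\D_xU\|_{L^2_x}$, and the third from $\sup_x|F|^2\le2\int|F||\D_xF|\,dx$.

Consider the linear problem on $\Omega_T$
\begin{equation}\label{lin}
(L_a+B-\eps\Delta)U=F+\sqrt\eps\,G,\qquad \D_xU|_{x=0}=0,\qquad U=0\ \text{ in }t<t_* .
\end{equation}
Here $a$ takes values in $\cK$. The unknown $U$ may consist of several $N$-vectors. The operator $L_a$ acts on each of them separately, and the matrix $B$ may couple them. For each fixed $\eps$, the coefficients are smooth with bounded derivatives and $U,F,G\in H^\infty$.

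\begin{lem}\label{elem}
Suppose $\nabla a$ and $|B|_{0,\omega}$ are bounded. For $\gamma$ large, solutions of \eqref{lin} satisfy $\langle U\rangle^2\le2\|U\|\|\D_xU\|$ and
\begin{align}
\gamma\|U\|^2+E(U)^2&\ls\langle U\rangle^2+\|U\|\,\|F+\sqrt\eps\,G\|,\label{e1}\\
\gamma\|\D_xU\|^2+E(\D_xU)^2&\ls\gamma^{-1}\|\nabla'U\|^2+E(U)^2+\|F\|_*^2+\|G\|^2.\label{e2}
\end{align}
If $B=0$, then also
\begin{equation}\label{e3}
\gamma\|\D_xU\|^2+E(\D_xU)^2\ls\gamma^{-1}\big(\|\nabla'U\|^2+\|\D_xF\|^2\big)+\|G\|^2 .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{e1}, pair the equation with $U$ and use \eqref{hardy}. The function $w=\D_xU$ vanishes at $x=0$ and solves
\begin{equation}\label{weq}
(L_a-\eps\Delta)w=\D_x(F-BU+\sqrt\eps\,G)-\sum_{j=1}^d\D_x\big(A_j(a)\big)\D_jU .
\end{equation}
Pair this with $w$ and integrate the term containing $G$ by parts. This gives \eqref{e3}. For \eqref{e2}, note that the pairing of $\D_x(F-BU)$ with $w$ is $\ls(\|F\|_*+E(U))E(w)+\|w\|^2$.
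\end{proof}

\subsection{The main $L^2$ estimate}

\begin{thm}\label{main}
Suppose Assumption \ref{H1} holds. There is an integer $k_0=k_0(d)\ge2$ with the following property. Let
\[
|a|_{k_0,\omega}+|\D_xa|_{k_0,\omega}\le K,\qquad |B|_{k_0,\omega}\le K'.
\]
There are $T_1>0$, depending only on $\cK$ and $K$, and $C,\gamma_0$, depending also on $K'$ and the size of $B$, such that for $T\le t_*+T_1$ and $\gamma\ge\gamma_0$ solutions of \eqref{lin} satisfy
\begin{equation}\label{LE}
E(U)\le C\gamma^{-1/2}\big(\|F\|_*+\|G\|\big).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{e1} it is enough to prove
\begin{equation}\label{trace}
\langle U\rangle\ls\gamma^{-1/2}\big(E(U)+\|F\|_*+\|G\|\big).
\end{equation}

\textbf{1. The definite case.} If $A<0$, the boundary term in the proof of \eqref{e1} has the good sign, and \eqref{trace} follows.

Suppose $A>0$, so that $A\ge4c$. Put $\|U\|_\phi=\|(\phi/\eps)^{1/2}U\|$ and $H=F-BU+\sqrt\eps\,G$. Pair \eqref{weq} with $\phi w/\eps$. The terms $A\D_xw-\eps\D_x^2w$ contribute at least
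\[
\eps\|\D_xw\|_\phi^2+\big(c^2/\eps-C\big)\|w\|_\phi^2 .
\]
After integrating $\D_xH$ by parts we obtain $\|w\|_\phi\ls\|H\|_\phi+\eps\|\nabla'U\|_\phi$. Next pair \eqref{lin} with $\phi U/\eps$, treating $Aw$ as a source:
\[
\gamma\|U\|_\phi^2+\eps\|\nabla U\|^2_\phi\ls\|U\|_\phi\big(\|H\|_\phi+\|w\|_\phi\big).
\]
By \eqref{hardy}, $\|H\|_\phi\ls\|F\|_*+\|U\|_\phi+\|G\|$. So for $\gamma$ large the left side is $\ls\gamma^{-1}(\|F\|_*+\|G\|)^2$. Integrating $\D_x(\phi|U|^2)$ gives $\langle U\rangle^2\ls\|U\|_\phi^2+\eps^2\|w\|_\phi^2$, and \eqref{trace} follows.

From now on we assume (b). We use the calculus recalled in Appendix \ref{app}, with $x$ as a parameter. The integer $k_0$ is chosen so that all the symbol seminorms used below are controlled.

\textbf{2. A transported symbol.} Extend $a$ and $B$ to all times, using Seeley's extension \cite{See} and a reparametrization of time that stops shortly after $T$. This preserves the bounds up to a constant, and keeps $a$ in a compact set $\cK'\subset\cU$. Let $\zeta=(\tau,\eta)$ and $\xi$ be dual to $y$ and $x$, and set
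\[
\ell=\tau+\sum_{j=1}^{d-1}\eta_jA_j+\xi A,\qquad \Sigma=\{(u,\zeta)\in\cK'\times(\RR^d\setminus0):\ \det\ell(u,\zeta,0)=0\}.
\]
By (b) and the implicit function theorem, there are $\delta_1>0$ and a conic neighborhood $\cO$ of $\Sigma$, contained in a cone $|\tau|\le C|\eta|$, with the following property. For $(u,\zeta)\in\cO$ and $|\xi|\le\delta_1|\zeta|$, the matrix $\ell$ has a smooth eigenvalue
\[
p=e(u,\zeta,\xi)\,\big(\xi-\kappa(u,\zeta)\big),\qquad |e|\ge\delta_1,
\]
with smooth spectral projection $\Pi$. All other eigenvalues have modulus at least $\delta_1|\zeta|$. After shrinking $\cO$, we extend $\kappa$ to a smooth real function, homogeneous of degree one in $\zeta$.

Substitute $u=a(y,x)$. Let $r(y,x,\zeta)$ solve the transport equation
\[
\{\xi-\kappa,\,r\}=0,\qquad r=\kappa\ \text{ at }x=0,
\]
where $\{\cdot,\cdot\}$ is the Poisson bracket in $(y,x;\zeta,\xi)$. Then $r$ is real and homogeneous of degree one, and $|r-\kappa|\ls x|\zeta|$ for $x\le1$.

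Let $\chi_1(u,\zeta)$ be homogeneous of degree zero, supported in $\cO$, and equal to $1$ on a conic neighborhood $\cO'$ of $\Sigma$. For $x\le2X$ and $|\zeta|\ge2$ put
\[
q=\chi_1(a,\zeta)(r-\kappa),\qquad\sigma=\xi+q .
\]
Cut $q$ off so that it vanishes for $x\ge3X$ and for $|\zeta|\le1$. We fix $X=X(\cK,K)$ so small that $|q|\le\delta_1|\zeta|$ and $\ell_q:=\ell|_{\xi=-q}$ is elliptic outside a closed conic subset of $\cO'$. The symbol $q$ is real and scalar, and it vanishes at $x=0$.

Let $s=\{\ell,\sigma\}|_{\xi=-q}$. We claim that, for $x\le2X$ and $|\zeta|\ge2$,
\begin{equation}\label{div}
s=s_1\ell_q+\ell_qs_2,
\end{equation}
where $s_1,s_2$ have order zero and $s_2$ is supported in $\cO$. Where $\ell_q$ is elliptic, take $s_1=s\ell_q^{-1}$ and $s_2=0$. On $\cO'$ we have $\sigma=\xi-\kappa+r$, so $\{\xi-\kappa,\sigma\}=0$. Since $\Pi(d\ell)\Pi=(dp)\Pi$,
\[
\Pi\{\ell,\sigma\}\Pi=\{p,\sigma\}\Pi=e^{-1}\{e,\sigma\}\,\Pi\ell .
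\]
Let $J$ be the inverse of $\ell_q$ on the range of $I-\Pi$, extended by zero. Then at $\xi=-q$
\[
s=\big(e^{-1}\{e,\sigma\}\Pi+\Pi sJ\big)\ell_q+\ell_qJs .
\]
A partition of unity gives \eqref{div}. The symbols $q$, $\D_xq$ and $s_i$ are bounded in their classes, because they involve at most one $x$-derivative of $a$. The seminorms of $\D_xs_i$ are $\ls\omega(x)$.

\textbf{3. An intertwining identity.} Write $L=L_a$, and set
\[
Q=\Op(iq),\qquad W=\D_x+Q,\qquad L_q=L'_a-AQ,
\]
so that $L=AW+L_q$. Below, $O(\omega)$ denotes an operator on $L^2_y$ of norm $\ls\omega(x)$.

Since $q$ is scalar, $[L,W]$ is the sum of $([A,Q]-\D_xA)\D_x$, whose coefficient is bounded, and a tangential operator of order one. Its principal symbol is $i\{\ell,\sigma\}$. Substitute $\D_x=W-Q$ and use \eqref{div}. With $S_i=\Op(s_i)$ we get, for $x\le2X$,
\[
[L,W]=([A,Q]-\D_xA)W+S_1L_q+L_qS_2+O(1).
\]
Now substitute $L_q=L-AW$, and note that $[W,S_2]=O(\omega)$. Multiply the result by a cutoff $\chi_0(x)$, equal to $1$ for $x\le X$ and to $0$ for $x\ge2X$, and absorb $\chi_0$ into $S_1$ and $S_2$. We obtain, for all $x\ge0$,
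\begin{equation}\label{inter}
L(W-S_2)=(W+S_1)L+R_1W+R_2+R_3 .
\end{equation}
Here $R_1=O(1)$, $R_2=O(\omega)$ and $R_3=(1-\chi_0)[L,W]$.

The symbols of $Q$, $[\D_j,Q]$ and $\D_tS_2$ have order one and are supported in $|\tau|\le C|\eta|$. So these operators satisfy \eqref{cone}. It follows that $\|R_3v\|\ls\|v\|+\|\nabla v\|$.

\textbf{4. A problem with an absorbing layer.} The operator $W$ is not local in time, and \eqref{inter} is useful only near the boundary. We therefore first study an auxiliary problem for all $t\in\RR$. In this step the norms are taken over $\RR^{1+d}_+$, without the factor $e^{-\gamma t}$.

Let $\theta_0(x)$ be smooth and nonincreasing, equal to $1$ for $x\le X/2$ and to $0$ for $x\ge X$. Put
\[
K_0=\max_{\cK'}|A|,\qquad\theta=\eps+\theta_0,\qquad\beta=-K_0\theta'/\theta\ge0 .
\]
Since $(\theta_0')^2\ls\theta_0$, the functions $\theta\beta$, $\theta\beta'$ and $\sqrt\eps\,\theta'/\theta$ are bounded uniformly in $\eps$. Let $\cP=L+\gamma+\beta+B-\eps\Delta$. We claim that if $\cP v=F+\sqrt\eps\,G$ and $\D_xv|_{x=0}=0$, then
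\begin{equation}\label{aux}
Y_0:=\sqrt\gamma\,\|v\|+E(v)+\langle v\rangle\ls\gamma^{-1/2}\big(\|F\|_*+\|G\|\big).
\end{equation}

Define $Z=Wv-(1-\phi)S_2v$, which vanishes at $x=0$. By \eqref{inter},
\begin{equation}\label{Zeq}
\begin{split}
(L+\gamma+\beta-\eps\Delta)Z={}&(W+S_1)(F-Bv+\sqrt\eps\,G)\\
&-(\gamma+\beta)\big(S_1+(1-\phi)S_2\big)v-\beta'v\\
&+\eps\big([Q,\Delta]+S_1\Delta+\Delta(1-\phi)S_2\big)v\\
&+R_1Wv+R_2v+R_3v+L\phi S_2v .
\end{split}
\end{equation}
Pair this with $\Phi=\theta^2Z$ and take real parts. By \eqref{hardy},
\[
E(\Phi)\ls Y_1:=\|\theta Z\|+\sqrt\eps\,\|\theta\nabla Z\|.
\]
The term $\beta Z$ dominates the term $\theta\theta'A$ that arises from $A\D_xZ$. So the left side is at least $(\gamma-C)\|\theta Z\|^2+\frac\eps2\|\theta\nabla Z\|^2$. We estimate the four lines on the right in turn.

In the first line, $F$ contributes $\ls\|F\|_*E(\Phi)$. Moving $W+S_1$ onto $\Phi$ shows that $G$ contributes $\ls\|G\|E(\Phi)$. Because $q$ is scalar, $(W+S_1)Bv=BZ+O(\omega)v$. This contributes $\ls\|\theta Z\|^2+E(v)E(\Phi)$.

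The second line contributes $\ls\gamma\|v\|\|\theta Z\|$.

In the third line write $[\D_j^2,Q]=\D_j[\D_j,Q]+[\D_j,Q]\D_j$. In each term move one derivative, or the factor $[\D_j,Q]$, onto $\Phi$. By \eqref{cone} and $\eps\omega\le2$, the contribution is $\ls E(v)E(\Phi)$.

In the fourth line, $R_1Wv+R_2v=R_1Z+O(\omega)v$, and $\theta=\eps$ on the support of $R_3v$. For each $x$,
\[
\|L\phi S_2v\|_{L^2_y}\ls\omega\|v\|_{L^2_y}+\phi\|\nabla v\|_{L^2_y},\qquad\phi\le\sqrt{\eps\omega}.
\]
So this line contributes $\ls\|\theta Z\|^2+E(v)Y_1$.

Adding these bounds and taking $\gamma$ large, we find
\begin{equation}\label{Zest}
\sqrt\gamma\,\|\theta Z\|\ls Y_0+\|F\|_*+\|G\| .
\end{equation}
Next integrate $\D_x(\theta^2|v|^2)$ and substitute $\D_xv=Z-Qv+(1-\phi)S_2v$. Since $q$ is real, $Q+Q^*$ is bounded, and so
\[
\langle v\rangle^2\ls\|v\|\|\theta Z\|+\|v\|^2 .
\]
The estimate \eqref{e1} holds for $\cP$ because $\beta\ge0$. Therefore
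\[
Y_0^2\ls\|v\|\big(\|\theta Z\|+\|v\|+\|F\|+\|G\|\big).
\]
With \eqref{Zest} and $\|v\|\le\gamma^{-1/2}Y_0$, this proves \eqref{aux} for $\gamma\ge\gamma_0$.

Let $\mathcal H$ be the space of $v$ that vanish in $t<t_*$ and satisfy $v,\D_tv,\nabla^2v\in L^2$ and the Neumann condition. By density, \eqref{aux} holds on $\mathcal H$. Fix $\eps$. For very large $\gamma$, $\cP$ is an isomorphism from $\mathcal H$ onto $L^2(\{t>t_*,\ x>0\})$, as a perturbation of the Neumann heat operator. The estimate \eqref{aux} and parabolic regularity bound $\|v\|_{\mathcal H}$ by $C_{\eps,\gamma}\|\cP v\|$ for every $\gamma\ge\gamma_0$. By the method of continuity, $\cP$ is an isomorphism for all these $\gamma$.

\textbf{5. Conclusion.} Take $T_1=X/(8K_0)$. Let $\psi=\psi_0(x-K_0(t-t_*))$, where $\psi_0$ is nondecreasing, vanishes below $X/16$, and equals $1$ above $X/8$. Apply $\D_j$, $1\le j\le d$, to \eqref{lin}, pair with $\psi^2\D_jU$, and sum over $j$. The first order derivatives of $\psi$ coming from $L$ have the good sign, and $\omega$ is bounded on the support of $\psi$. Integrating the term containing $G$ by parts, we get
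\begin{equation}\label{int}
\|\psi\nabla U\|\ls E(U)+\|F\|_*+\|G\| .
\end{equation}

Let $\chi(x)$ equal $1$ for $x\le X/4$ and $0$ for $x\ge X/2$. Then $\beta\chi=0$, and $\chi U$ solves \eqref{lin} with sources
\[
\tilde F=\chi F+\chi'AU,\qquad \tilde G=\chi G-\sqrt\eps\,(2\chi'\D_xU+\chi''U).
\]
For $t_*\le t\le T$ we have $\psi=1$ on the support of $\chi'$. So by \eqref{int},
\[
\|\tilde F\|_*+\|\tilde G\|\ls E(U)+\|F\|_*+\|G\|.
\]
Extend $e^{-\gamma t}\tilde F$ and $e^{-\gamma t}\tilde G$ by zero to $t>T$. This does not change their norms, which contain no time derivatives. Let $v\in\mathcal H$ solve the auxiliary problem with these sources. By uniqueness for parabolic problems, $v=e^{-\gamma t}\chi U$ in $t<T$. Now \eqref{aux} gives \eqref{trace}.
\end{proof}

\section{The quasilinear problem with Sobolev data}

For fixed $\eps$, \eqref{visc} is a semilinear heat equation with all compatibility conditions satisfied. It has a unique local solution in $H^\infty$, which continues as long as it remains bounded in $W^{1,\infty}$. So we need only a priori estimates.

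\subsection{Normal derivatives}

With $w=\D_xu$ and $\Delta'=\Delta-\D_x^2$, the problem \eqref{visc} gives
\begin{equation}\label{ode}
\eps\D_xw-A(u)w=h:=L'_uu-\eps\Delta'u-f,\qquad w|_{x=0}=0 .
\end{equation}

\begin{lem}\label{normal}
There is $\delta_0=\delta_0(\cK)>0$ with the following property. Let $u$ solve \eqref{visc}, take values in $\cK$, and satisfy $\eps\|\D_xu\|_{L^\infty}\le\delta_0$. Then $\|\D_xu\|_{L^\infty}\le C(\cK)\|h\|_{L^\infty}$. Moreover, $|u|_{k,\omega}+|\D_xu|_{k,\omega}$ is bounded in terms of $\cK$, $f$ and $\max_{|\alpha|\le k+4}\|\D^\alpha u\|_{L^\infty}$.
\end{lem}

\begin{proof}
Let $V$ be a bounded solution of $\eps\D_xV-A(u)V=H$. Integrate the equation for $\pi_-(u)V$ from $0$ and the equation for $\pi_+(u)V$ from $\infty$. The kernels decay at rate $4c/\eps$, and the derivatives of the projections produce errors $O(\delta_0|V|)$. For $\delta_0$ small, iteration removes these errors and gives
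\begin{equation}\label{dich}
|V(x)|\ls e^{-2cx/\eps}|V(0)|+\int_0^\infty\eps^{-1}e^{-2c|x-x'|/\eps}|H(x')|\,dx' .
\end{equation}
Taking $V=w$ proves the first assertion. Taking $V=\D^\alpha w$ bounds these functions for $|\alpha|\le k+2$, by induction on $|\alpha|$. By \eqref{ode}, $\eps\D^\alpha\D_xw$ is then bounded. Finally take $V=\D^\alpha\D_xw$ with $|\alpha|\le k$. The integral operator in \eqref{dich} preserves bounds by $\omega$, so induction gives $|\D^\alpha\D_xw|\ls\omega$.
\end{proof}

\subsection{Higher derivative estimates}

A family $u^a$ on $\Omega_{T_0}$ is an \emph{approximate solution with error $\delta=\delta(\eps)\in(0,1]$} if it vanishes in $t<0$, satisfies the Neumann condition, and $\cE(u^a)=f-\delta R$, where for every $k$
\[
|u^a|_{k,\omega}+|\D_xu^a|_{k,\omega}+|R|_{k,\omega}+\sum_{|\alpha|\le k}\|\D^\alpha R\|_*
\]
is bounded uniformly in $\eps$. Set $E_k(v)=\sum_{|\alpha|\le k}E(\D^\alpha v)$ and $E_{-1}=0$. Let $s_0=2(k_0+d+7)$ and $k_1=k_0+s_0/2+5$, and define
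\[
\|u\|_{\rm low}=\|\D_xu\|_{L^\infty}+\max_{|\alpha|\le k_1}\|\D^\alpha u\|_{L^\infty}.
\]

\begin{prop}\label{high}
Suppose Assumption \ref{H1} holds and $u^a$ is an approximate solution with error $\delta$. Let $u$ solve \eqref{visc} on $\Omega_T$, $T\le T_0$, with values in $\cK$, $\|u\|_{\rm low}\le K$ and $\eps K\le\delta_0$. Then $v=u-u^a$ satisfies, for every $s$ and with $\gamma=0$ in the norms,
\begin{equation}\label{HE}
E_s(v)+E_{s-1}(\D_xv)\le C_s\delta ,
\end{equation}
where $C_s$ is independent of $\eps$ and $T$.
\end{prop}

\begin{proof}
\textbf{1. The enlarged system.} We have
\begin{equation}\label{veq}
(L_u+\cB-\eps\Delta)v=\delta R,\qquad \cB v:=\sum_{j=1}^d\big(A_j(u^a+v)-A_j(u^a)\big)\D_ju^a,
\end{equation}
where $\cB$ is a smooth matrix function of $(u^a,\nabla u^a,v)$. Multiply by $A^{-1}=A(u)^{-1}$, apply $\D^\alpha$, and multiply by $A$. This gives $(L_u-\eps\Delta)\D^\alpha v=H_\alpha+\sqrt\eps\,G_\alpha$ with
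\begin{equation}\label{HG}
H_\alpha=A\D^\alpha\big(A^{-1}(\delta R-\cB v)\big)-A\sum_{j=0}^{d-1}[\D^\alpha,A^{-1}A_j]\D_jv,\qquad
G_\alpha=\sqrt\eps\,A[\D^\alpha,A^{-1}]\Delta v .
\end{equation}

Fix $s$ and suppose for the moment that
\begin{equation}\label{lowhyp}
\|\D^\alpha u\|_{L^\infty}\ls1\quad\text{ for }|\alpha|\le k_0+s/2+5 .
\end{equation}
By Lemma \ref{normal}, $|\D^\mu v|_{k_0,\omega}\ls1$ and $|\Delta\D^\mu v|\ls\omega$ for $|\mu|\le(s+1)/2$.

Let $|\alpha|\le k\le s$, and expand $H_\alpha$ by the Leibniz and chain rules. The terms with no factor $\D^\mu v$ are Lipschitz multiples of $\delta\D^\mu R$. In each of the other terms the factors $\D^\mu v$ have order at most $k$, and the sum of their orders is at most $k+1$. Keep a factor of highest order as the unknown and regard the others as part of the coefficient. Then $V_k=(\D^\alpha v)_{|\alpha|\le k}$ solves a system \eqref{lin} with $a=u$ and
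\begin{equation}\label{src}
|B|_{k_0,\omega}\ls1,\qquad \|F\|_*\ls\delta,\qquad \|G\|\ls E_k(v)+E_{k-1}(\D_xv).
\end{equation}
To check the last bound, note that each term of $G_\alpha$ contains one factor $\sqrt\eps\,\Delta\D^\mu v$ with $|\mu|<k$. If $\mu$ has the highest order, we estimate this factor in $L^2$. Otherwise it is $\ls\sqrt\eps\,\omega\ls\omega^{1/2}$ pointwise, and we estimate the factor of highest order by $E_k(v)$.

Apply \eqref{e2} to $V_k$ for $k=0,\dots,s-1$ in turn. This gives
\begin{equation}\label{wbd}
E_{s-1}(\D_xv)\ls E_s(v)+\delta .
\end{equation}

\textbf{2. Induction on time and on $s$.} By Lemma \ref{normal}, Theorem \ref{main} applies with a time $T_1$ independent of $s$. Let $t_j=jT_1/2$. Suppose \eqref{HE} holds on $\Omega_{t_j}$ for all $s$, as it does for $j=0$. We work on $\Omega_{\min(T,t_{j+1})}$.

Let $\chi(t)$ equal $0$ for $t\le t_{j-1}$ and $1$ for $t\ge t_j$. By the induction hypothesis at order $s+1$,
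\[
\|\chi'V_s\|_*+E((1-\chi)V_s)\ls\delta .
\]
Assume \eqref{lowhyp}, and apply \eqref{LE} to $\chi V_s$. By \eqref{src} and \eqref{wbd},
\[
E_s(v)\ls\delta+\gamma^{-1/2}E_s(v).
\]
Fixing $\gamma$ large and then removing the weight, we obtain \eqref{HE} at order $s$.

It remains to verify \eqref{lowhyp}. For $s\le s_0$ it follows from $\|u\|_{\rm low}\le K$. For $s>s_0$, \eqref{HE} at order $s-1$ and Sobolev's inequality bound $\D^\alpha v$ in $L^\infty$ for $|\alpha|\le s-2-d$. This is enough, since $s-2-d\ge k_0+s/2+5$. Finitely many steps in $j$ complete the proof.
\end{proof}

\subsection{Existence and expansion}\label{s:exist}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{1. Uniform existence.} Apply Proposition \ref{high} with $u^a=0$, $R=f$, $\delta=K=1$, $T\le1$, and $\cK$ a small ball about $0$. As long as its hypotheses hold, \eqref{HE} and Lemma \ref{normal} bound every $\D^\alpha u^\eps$ in $H^1\cap W^{1,\infty}$. Since $u^\eps$ vanishes in $t<0$, it follows that $\|u^\eps\|_{\rm low}\le CT$. By continuity, the hypotheses hold up to a time $T_0>0$ independent of $\eps$.

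\textbf{2. The limit.} A subsequence of $u^\eps$ converges locally uniformly, with all its tangential derivatives. The limit $u_0$ solves $L_{u_0}u_0=f$. Since $A$ is invertible, the equation gives $u_0\in H^\infty$.

The functions $\cW^\eps(y,z)=\D_xu^\eps(y,\eps z)$ are uniformly bounded. By \eqref{ode} they converge to the solution of
\[
\D_z\cW-A^b\cW=-A^b\D_xu_0(y,0),\qquad \cW|_{z=0}=0,
\]
which is $(I-e^{zA^b})\D_xu_0(y,0)$. This function is bounded only if $\pi_+\D_xu_0(y,0)=0$. Hence $u_0$ solves \eqref{res}.

\textbf{3. Convergence on the whole interval.} Now let $u_0$ and $T_0$ be as in (ii), and let $\cK\subset\cU$ be a compact neighborhood of the range of $u_0$. Call $u^*(y,z)$ a \emph{profile} if $e^{c'z}u^*\in H^\infty$ for all $c'<4c$. The function \eqref{layer} is a profile.

By Taylor's formula, if $u^a$ is any sum of the form $u^M_\eps$, then $\cE(u^a)-f$ has an expansion in powers of $\eps$. Each coefficient is the sum of an $H^\infty$ function of $(y,x)$ and a profile evaluated at $z=x/\eps$. The remainders satisfy the bounds required of $R$. For $u^0_\eps=u_0+\eps u_1^*$ the coefficient of $\eps^0$ vanishes, so $u^0_\eps$ is an approximate solution with error $\eps$.

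Take $K=1+\sup_\eps\|u^0_\eps\|_{\rm low}$. As long as the hypotheses of Proposition \ref{high} hold, \eqref{HE} and Sobolev's inequality give $\|u^\eps-u^0_\eps\|_{\rm low}\ls\eps^{1/2}$. By continuity, for small $\eps$ they hold up to $T_0$. In particular $u^\eps\to u_0$, which also proves the uniqueness in (i).

\textbf{4. Higher order terms.} Suppose that $M\ge1$ and that $u^{M-1}_\eps$ is an approximate solution with error $\eps^M$. Write its remainder as $R=\underline R(y,x)+R^*(y,x/\eps)+O(\eps)$. By \eqref{HE}, all tangential derivatives of $v^\eps=\eps^{-M}(u^\eps-u^{M-1}_\eps)$ are bounded in $H^1$. Let $u_M$ be a subsequential limit of $v^\eps$. Passing to the limit in \eqref{veq} gives
\[
L_{u_0}u_M+\sum_{j=1}^d\big(dA_j(u_0)\cdot u_M\big)\D_ju_0=\underline R ,
\]
and so $u_M\in H^\infty$.

By \eqref{dich}, $\D_xv^\eps(y,\eps z)$ is bounded. As in step 2, it converges to a bounded function $\cW$ with $\cW|_{z=0}=0$. The function $V=\cW-\D_xu_M(y,0)$ satisfies
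\[
\D_zV-A^bV=\big(dA(u_0)\cdot u_M\big)|_{x=0}\,\D_zu_1^*-R^* .
\]
The right side is a profile and $V$ is bounded, so $V$ is a profile. Define $u^*_{M+1}=-\int_z^\infty V\,dz'$.

The sum $u^M_\eps$ satisfies the Neumann condition because $\cW|_{z=0}=0$. The last two displayed equations say that the coefficient of $\eps^M$ in $\cE(u^M_\eps)-f$ vanishes. So $u^M_\eps$ is an approximate solution with error $\eps^{M+1}$, and \eqref{HE} gives the $H^1$ bound in \eqref{exp}. The $W^{1,\infty}$ bound follows from \eqref{HE} for $u^{M+1}_\eps$ and Sobolev's inequality.
\end{proof}

\section{The quasilinear problem with Gevrey data}

\begin{notation}
Let $M_k=\rho^k/k!^2$, with $\rho\in(0,1]$ fixed so small that the norms of $f$ below are finite. Let $\gamma_k=(k+1)\gamma$, $T\le1/\gamma$ and $n\ge2d+2$. For a family $(g_\alpha)$ of functions vanishing in $t<0$, set
\[
\|(g_\alpha)\|_{(p)}=\sum_{k=0}^n(k+1)^pM_k\max_{|\alpha|=k}\|e^{-\gamma_kt}g_\alpha\|_{L^2(\Omega_T)}.
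\]
For a function $g$, set $\|g\|_{(p)}=\|(\D^\alpha g)\|_{(p)}$. Define $|g|_{(p)}$ in the same way, with $L^\infty_xL^2_y$ in place of $L^2$. In this section constants are also independent of $n$ and $T$.
\end{notation}

\begin{lem}\label{prod}
Let $p\ge0$, $|\mu|\le1$ and $p'=p-1+2|\mu|$. Then
\begin{gather*}
\|gh\|_{(p)}\ls|g|_{(p)}\|h\|_{(p)},\qquad |gh|_{(p)}\ls|g|_{(p)}|h|_{(p)},\\
\big\|\big([\D^\alpha,g]\D^\mu h\big)\big\|_{(p)}\ls\min\big(|g|_{(p)}\|h\|_{(p')},\ \|g\|_{(p)}|h|_{(p')}\big).
\end{gather*}
\end{lem}

\begin{proof}
In the Leibniz formula for $|\alpha|=k$, the terms with $j$ derivatives on $g$ have total coefficient $\binom kj$, and
\[
\textstyle\binom kjM_k=\binom kj^{-1}M_jM_{k-j}.
\]
Since $\gamma t\le1$, the exponential weights split between the factors up to a constant.

We estimate the factor carrying fewer derivatives in $L^\infty_y$, using Sobolev's inequality on $\{t'<t\}$. This uses at most $d$ further derivatives. Because $M_i\ls(i+1)^{2}M_{i+1}$, the cost is a fixed power of $1+\min(j,k-j)$. That power is summable against $\binom kj^{-1}\le2^{-\min(j,k-j)}$. Either factor may be taken in $L^\infty_x$. This proves the product estimates.

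In the commutator we have $j\ge1$. For $j\le k/2$ we use $\binom kj^{-1}\le 2j\,2^{-j}/k$, which gains one power of $k$, while $\D^\mu$ costs $2|\mu|$ powers. For $j>k/2$, $h$ is the factor with fewer derivatives, and the extra powers are summable as before. No derivative of order greater than $n$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{1. The bootstrap hypothesis.} Write $u=u^\eps$ and $w=\D_xu$, take $n\ge\eps^{-1/3}$, and set
\[
\cN=\|u\|_{(2)}+\|w\|_{(1)},\qquad \cD=\sqrt\eps\,\big(\|\nabla u\|_{(3/2)}+\|\nabla w\|_{(1/2)}\big).
\]
Then $|u|_{(1)}\ls\cN$. Let $\cK$ be a small ball about $0$, and let $K=2C(\cK)(1+\|f\|_{L^\infty})$, with $C(\cK)$ as in Lemma \ref{normal}. Assume that
\begin{equation}\label{boot}
\cN\le\delta_2,\qquad\|w\|_{L^\infty}\le K,
\end{equation}
where $\delta_2$ is small and $\eps K\le\delta_0$. Then $u$ takes values in $\cK$, and Lemma \ref{normal} improves the second bound to $K/2$. If $\Psi$ is analytic near $0$, its power series and Lemma \ref{prod} give, for $0\le p\le1$,
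\[
|\Psi(u)-\Psi(0)|_{(p)}\ls\cN,\qquad\|\D_x\Psi(u)\|_{(p)}\ls\cN .
\]

\textbf{2. Energy estimates.} We write the source $(L_u-\eps\Delta)\D^\alpha u$ in two ways. It equals
\[
\tilde H_\alpha:=\D^\alpha f-\sum_{j=1}^{d-1}[\D^\alpha,A_j]\D_ju-[\D^\alpha,A]w .
\]
It also equals $H_\alpha+\sqrt\eps\,G_\alpha$, given by \eqref{HG} with $v=u$, $\cB=0$ and $\delta R=f$. Lemma \ref{prod} yields
\[
\|(\tilde H_\alpha)\|_{(1)}+\|(\D_xH_\alpha)\|_{(0)}\ls1+\cN,\qquad \|(G_\alpha)\|_{(1/2)}\ls\cN\cD .
\]
For $\D_xH_\alpha$ we put the factor carrying $\D_x$ in $L^2_x$. For $G_\alpha$ we write $\Delta u=\sum_{j=1}^{d-1}\D_j(\D_ju)+\D_xw$.

For $U=\D^\alpha u$ and $|\alpha|=k$, apply \eqref{e1} and \eqref{e3} with $\gamma_k$ in place of $\gamma$:
\begin{align*}
\gamma_k\|U\|+\sqrt{\gamma_k\eps}\,\|\nabla U\|&\ls\|\D_xU\|+\|\tilde H_\alpha\|,\\
\gamma_k\|\D_xU\|+\sqrt{\gamma_k\eps}\,\|\nabla\D_xU\|&\ls\|\nabla'U\|+\|\D_xH_\alpha\|+\sqrt{\gamma_k}\,\|G_\alpha\| .
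\end{align*}
Multiply the first line by $(k+1)M_k$ and the second by $M_k$, and sum over $k$. The terms $\nabla'U$ with $k<n$ contribute $\ls\|u\|_{(2)}$, since $M_k\ls(k+1)^2M_{k+1}$. The term with $k=n$ contributes at most $\cD$, since $n^3\eps\ge1$. Hence
\[
\gamma\cN+\sqrt\gamma\,\cD\le C(1+\cN+\cD)+C\sqrt\gamma\,\cN\cD .
\]
Choose $\delta_2$ small and then $\gamma$ large. We obtain $\cN\le\delta_2/2$. By continuity in $T$, \eqref{boot} holds up to $T=1/\gamma$. Letting $n\to\infty$ proves \eqref{gev}.

\textbf{3. Convergence.} Step 2 of Section \ref{s:exist} gives a solution $u_0$ of \eqref{res} satisfying \eqref{gev}. As in step 3 there, $u^0_\eps=u_0+\eps u_1^*$ is an approximate solution with error $\eps$. Apply \eqref{e1} and \eqref{e2} to the equation \eqref{veq} for $v=u^\eps-u_\eps^0$. For every sufficiently large $\gamma$ we get
\[
\gamma^2\|v\|+\gamma\|\D_xv\|\le C_1\big(\|\nabla'v\|+\gamma\eps\big).
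\]
Split the tangential frequencies at $|\eta|=\Lambda$, and use \eqref{gev} for $u^\eps-u_0$. This gives, for some $c_1>0$,
\[
\|\nabla'v\|\le\Lambda\|v\|+C\big(e^{-c_1\sqrt\Lambda}+\eps\big).
\]
Take $\Lambda=\gamma^2/(2C_1)$ and $\gamma=C_2\log(1/\eps)$, where $c_1C_2=\sqrt{2C_1}$. Then $\|v\|+\|\D_xv\|\ls\eps$.

If $T_0\le1/(4C_2)$, the unweighted norms of $v$ and $\D_xv$ on $\Omega_{T_0}$ are therefore $\ls\eps^{3/4}$. Interpolation with the uniform bounds on tangential derivatives gives $\|v\|_{L^\infty}\ls\eps^{1/2}$.
\end{proof}

\section{Counterexamples}

We take $d=2$ and $u=(\theta,v)$, and consider triangular systems
\begin{equation}\label{tri}
\D_t\theta-\tfrac12\D_x\theta=f_0,\qquad \D_tv+\sA_1(\theta)\D_1v+\sA_2\D_xv=g .
\end{equation}
The first equation needs no boundary condition, so a suitable $f_0$ produces any prescribed $\theta$. From now on $\pi_+$ refers to $\sA_2$. For $v\in H^1$ the residual boundary condition is
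\[
\pi_+(\D_tv+\sA_1(\theta)\D_1v-g)|_{x=0}=0
\]
in the sense of distributions.

In example (I), $v\in\CC^3=\RR^6$ and
\[
\sA_1=\begin{pmatrix}0&-i\theta&0\\ i\theta&0&0\\0&0&1\end{pmatrix},\qquad
\sA_2=\begin{pmatrix}4&0&-9\\0&-1&-4\\-9&-4&8\end{pmatrix}.
\]
These Hermitian matrices define real symmetric matrices on $\RR^6$. In example (II), $v\in\RR^2$ and
\[
\sA_1=\begin{pmatrix}\theta&1+\theta\\1+\theta&-\theta\end{pmatrix},\qquad
\sA_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Here the eigenvalues of the full symbol are $-\xi/2$ and $\pm\sqrt{(\xi+\theta\eta)^2+(1+\theta)^2\eta^2}$. They are distinct for $|\theta|\le1/4$. Set $\nu=2$ in example (I) and $\nu=3$ in example (II).

\subsection{Unstable modes}

Fix $\vartheta\in C^\infty_c([0,\infty))$ equal to $1$ near $0$.

\begin{prop}\label{modes}
Let $c_0>0$. For all large $\lambda$ there are $b\in[-c_0,c_0]$, $\sigma\in\CC$ and a nonzero $V\in L^2(0,\infty)$ such that, with $\theta=\vartheta(x)(b+c_0x)$,
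\begin{equation}\label{ev}
\sA_2V'+(\sigma+i\lambda\sA_1(\theta))V=0,\qquad\pi_+V'(0)=0 .
\end{equation}
Moreover $|\sigma|\le2\lambda$, and $\lambda^{-1/\nu}\re\sigma$ has a positive limit as $\lambda\to\infty$.
\end{prop}

\begin{proof}
The coefficients are constant for large $x$. For $\re\sigma>0$, the $L^2$ solutions of the differential equation form a space of dimension $\operatorname{rank}\pi_+$ that depends holomorphically on $\sigma$ (Hersh's lemma, see \cite[Chapter 4]{BS}). The nonzero ones have positive flux:
\begin{equation}\label{flux}
\sA_2V(x)\cdot\overline{V(x)}=2\re\sigma\int_x^\infty|V|^2\,dx'>0 .
\end{equation}

\textbf{1. Example (I): the boundary condition.} Put $P_1=V_1-\frac94V_3$ and $P_2=V_2+4V_3$. The flux equals
\[
4|P_1|^2-|P_2|^2+\tfrac{15}4|V_3|^2 .
\]
So $\sA_2$ has exactly one negative eigenvalue. It is $-5$, with eigenvector $(1,1,1)$. Take $b=0$ and set
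\[
z=\sqrt{c_0\lambda}\,x,\qquad\sigma=\sqrt{c_0\lambda}\,s,\qquad\mu=\sqrt{\lambda/c_0},
\]
with $s$ in a compact subset of $\re s>0$. The boundary condition says that $(sV_1,sV_2,(s+i\mu)V_3)$ is parallel to $(1,1,1)$ at $z=0$. That is,
\[
V_3(0)=\frac{s}{s+i\mu}V_1(0),\qquad V_2(0)=V_1(0).
\]
The space of $L^2$ solutions has dimension two, so a nonzero one satisfies the first condition. By \eqref{flux}, any such solution has $V_1(0)\ne0$. It is therefore unique up to a factor, and $m_\lambda(s):=V_2(0)/(2V_1(0))$ is holomorphic. We must solve $m_\lambda(s)=1/2$.

\textbf{2. Example (I): the limit.} On bounded intervals in $z$, and for large $\lambda$, the equations are
\begin{gather*}
4P_1'=-sV_1-zV_2,\qquad P_2'=sV_2-zV_1,\\
\tfrac{15}4V_3'+i\mu V_3=9P_1'+4P_2'-sV_3 .
\end{gather*}
Normalize by $|V(0)|=1$. The large term $i\mu V_3$ does not affect the energy, so $V$ and $P'$ are locally bounded uniformly in $\lambda$. Since $V_3(0)=O(1/\mu)$, an integration by parts in Duhamel's formula and Gronwall's lemma give $V_3=O(1/\mu)$ locally. Thus every limit $P$ is a nonzero solution of
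\[
4P_1'=-sP_1-zP_2,\qquad P_2'=sP_2-zP_1,\qquad 4|P_1|^2-|P_2|^2\ge0\ \text{ for all }z\ge0 .
\]
The last quantity has derivative $-2\re s\,|P|^2$, so $P\in L^2$. There cannot be two independent $L^2$ solutions, because their Wronskian would be a nonzero multiple of $e^{3sz/4}$. Hence $m_\lambda$ converges locally uniformly to the holomorphic function $m(s)=\varrho(0)$, where $\varrho=P_2/(2P_1)$ satisfies
\[
\varrho'=\tfrac54s\varrho-\tfrac z2(1-\varrho^2),\qquad|\varrho|\le1 .
\]

For real $s>0$, $\varrho$ is real by uniqueness, and
\[
\varrho(z)=\int_z^\infty e^{-5s(z'-z)/4}\,\tfrac{z'}2\big(1-\varrho(z')^2\big)\,dz'\in[0,1].
\]
So $m(s)\to0$ as $s\to\infty$. As $s\to0$, any limit of $\varrho$ solves $\varrho'=-\frac z2(1-\varrho^2)$ and stays in $[0,1]$. The only such solution is $1$, so $m(s)\to1$. Hence $m$ is nonconstant and $m(s_*)=1/2$ for some $s_*>0$. By Hurwitz's theorem, $m_\lambda=1/2$ at a point tending to $s_*$.

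\textbf{3. Example (II).} The $L^2$ solution is unique up to a factor. By \eqref{flux}, $R=V_2/V_1$ satisfies $|R|<1$. The problem \eqref{ev} becomes
\[
R'=2\sigma R+i\lambda(1+\theta)(1+R^2),\qquad \sigma+i\lambda b+i\lambda(1+b)R(0)=0 .
\]
Let $\mu=(c_0/\lambda)^{1/3}$, fix $\beta>0$, and set
\[
b=-\mu\beta,\qquad z=\lambda\mu x,\qquad\sigma=i\lambda(1+b)+\lambda\mu^2s,\qquad R=-1+\mu\varrho .
\]
Then $\re\varrho>0$. On bounded intervals in $z$ we have
\[
\varrho'=i(1+b)\varrho^2+2sR+iz(1+R^2),
\]
and the boundary condition is $(1+b)\varrho(0)=\beta+i\mu s$.

Write $\varrho=iY'/Y$ in the limit, and regard the Riccati equation as the projectivization of a linear system. As $\lambda\to\infty$, every normalized limit satisfies
\[
Y''=2(z+is)Y,\qquad\re(iY'\overline Y)\ge0\ \text{ for all }z\ge0 .
\]
The last quantity has derivative $-2\re s\,|Y|^2$, so $Y\in L^2$. Hence $Y$ is a multiple of $\operatorname{Ai}(2^{1/3}(z+is))$. The zeros of $\operatorname{Ai}$ are real, so $\varrho(0)$ converges, locally uniformly in $\re s>0$, to
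\[
m(s)=i\,2^{1/3}\,(\operatorname{Ai}'/\operatorname{Ai})(2^{1/3}is).
\]
Let $a'<0$ be a zero of $\operatorname{Ai}'$, and let $s_1=-i2^{-1/3}a'$, which is purely imaginary. The function $m$ is holomorphic near $s_1$, with $m(s_1)=0$ and $m'(s_1)=-2^{2/3}a'>0$. So for small $\beta>0$ there is $s_*$ with $\re s_*>0$ and $m(s_*)=\beta$. Hurwitz's theorem again gives a solution $s\to s_*$, and $\re\sigma=c_0^{2/3}\lambda^{1/3}\re s$.
\end{proof}

\subsection{Localization}

The modes above require $\theta$ to be independent of $y_1$, whereas $f$ must be square integrable. The next lemma shows that the region $|y_1|\ge1$ has a negligible effect on them.

\begin{lem}\label{loc}
There are $T_*>0$ and, for integers $\lambda\ge1$, probability densities $\chi_\lambda\in C^\infty_c(-1,1)$ with the following property. Let $\theta=\theta(t,x)$ be smooth with $|\theta|\le1/4$, and let $T\le T_*$. Let $v\in H^1(\Omega_T\cap\{|y_1|<1\})$ vanish in $t<0$ and solve the residual problem for $v$ in that region, with $g=0$. Then
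\[
\Big\|\int\chi_\lambda(y_1)e^{-i\lambda y_1}v\,dy_1\Big\|_{L^2(t<T,\ x>0)}\le Ce^{-\lambda/2}\|v\|_{H^1}.
\]
\end{lem}

\begin{proof}
Let $\chi_\lambda$ be the convolution of a fixed smooth density supported in $(-\frac12,\frac12)$ with $\lambda$ copies of the uniform density on $[-\frac1{2\lambda},\frac1{2\lambda}]$. Then $\varphi=\chi_\lambda e^{-i\lambda y_1}$ satisfies $\|\varphi^{(\lambda)}\|_{L^2}\le C(3\lambda)^\lambda$. The functions $v_k=\int\varphi^{(k)}v\,dy_1$ solve
\[
\D_tv_k+\sA_2\D_xv_k=\sA_1v_{k+1},\qquad\pi_+\D_tv_k=\pi_+\sA_1v_{k+1}\ \text{ at }x=0 .
\]
The boundary equation gives $\langle\pi_+v_k\rangle\ls\gamma^{-1}\langle v_{k+1}\rangle$. Set $n_k=\sqrt\gamma\,\|v_k\|+\langle v_k\rangle$. The energy estimate then gives $n_k\le C_*\gamma^{-1}n_{k+1}$, with $C_*\ge1$ independent of $k$ and $\theta$.

Take $\gamma=3eC_*\lambda$ and iterate $\lambda$ times. We get $n_0\le Ce^{-\lambda}\sqrt\gamma\,\|v\|_{H^1}$. Removing the weight costs a factor $e^{\gamma T}$, so we may take $T_*=1/(6eC_*)$.
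\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{1. The coefficient.} All cutoffs in $t$ and $y_1$ in this proof are of Gevrey class $2$. Let $I_j=[2^{-j},\frac322^{-j}]$, with midpoint $t_j'$ and right endpoint $t_j''$. Choose cutoffs $\psi_j(t)$, equal to $1$ on $I_j$, with disjoint compact supports in $t>0$. Choose a compactly supported $\chi(y_1)$ equal to $1$ on $[-1,1]$. Put
\[
\theta=\chi(y_1)\vartheta(x)\sum_{j\ge1}\psi_j(t)(b_j+c_jx),\qquad f_0=\D_t\theta-\tfrac12\D_x\theta .
\]
We fix $c_j>0$ so small that, for every choice of $|b_j|\le c_j$, we have $|\theta|\le1/4$ and $\theta\in\bigcap_{s>2}\cG^s$. This is possible because $\sup_k k!^{-2-1/j}\|\psi_j^{(k)}\|_{L^\infty}$ is finite for each $j$.

Let $\cF$ be the Fr\'echet space of complex vector functions $g$ that vanish in $t<0$ and for which the norms
\[
p_m(g)=\sup_\alpha|\alpha|!^{-\nu-1/m}\|\D^\alpha g\|_{H^m},\qquad m\ge1,
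\]
are finite. Then $\cF\subset\bigcap_{s>\nu}\cG^s$.

For each $j$, apply Proposition \ref{modes} with $c_0=c_j$ and a large integer $\lambda$, and normalize by $\|V\|_{L^2}=1$. Let $\tilde\psi_j(t)$ vanish to the left of $I_j$ and equal $1$ for $t\ge t_j'$. Set
\[
v_j=\tilde\psi_j(t)e^{\sigma(t-t_j')+i\lambda y_1}V(x),\qquad
g_j=\chi(y_1)\tilde\psi_j'(t)e^{\sigma(t-t_j')+i\lambda y_1}V(x).
\]
Let $Y_j$ be the $L^2$ norm of $v_j|_{y_1=0}$ on $\{t<t_j'',\ x>0\}$.

The exponential has modulus at most $1$ on the support of $\tilde\psi_j'$. Also $|\sigma|\le2\lambda$, and $\|V\|_{H^m}\le C_m\lambda^m$ by \eqref{ev}. For fixed $j$ and $\lambda\to\infty$, it follows that
\[
p_j(g_j)\le C\lambda^j\exp\big(C\lambda^{1/(\nu+1/j)}\big),\qquad Y_j\ge\exp\big(\lambda^{1/\nu}/C\big).
\]
The norm $\|v_j\|_{H^1}$ on $\Omega_{t_j''}\cap\{|y_1|<1\}$ is at most $\exp(C\lambda^{1/\nu})$. So we can fix $\lambda=\lambda_j$ such that
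\begin{equation}\label{choice}
Y_j\ge j\big(1+p_j(g_j)\big),\qquad e^{-\lambda_j/2}\|v_j\|_{H^1}\le1 .
\end{equation}
Let $b_j$ be the corresponding value of $b$. This determines $\theta$. In $\Omega_{t_j''}\cap\{|y_1|<1\}$, the function $v_j$ solves the residual problem with source $g_j$.

\textbf{2. The residual problem.} Suppose that for every $g\in\cF$ the residual problem for $v$ has a solution in $H^1(\Omega_T)$ for some $T>0$. For each $k$, consider the set of $g$ that admit a solution of norm at most $k$ in $H^1(\Omega_{1/k})$. This set is convex and symmetric, and it is closed by weak compactness. By Baire's theorem one of these sets contains a neighborhood of $0$. So there are $T$, $C$ and $m$ such that every $g\in\cF$ admits a solution with $\|v\|_{H^1(\Omega_T)}\le Cp_m(g)$.

Take $g=g_j$, with $j\ge m$ so large that $t_j''\le\min(T,T_*)$. Apply Lemma \ref{loc} to $v-v_j$. Since $\int\chi_\lambda e^{-i\lambda y_1}v_j\,dy_1=v_j|_{y_1=0}$, we get
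\[
Y_j\le C\|v\|_{H^1}+Ce^{-\lambda_j/2}\|v_j\|_{H^1}\le C\big(1+p_j(g_j)\big),
\]
with $C$ independent of $j$. This contradicts \eqref{choice}.

Hence some $g\in\cF$ admits no $H^1$ solution on any $\Omega_T$. In example (II) the coefficients are real, so the real or the imaginary part of $g$ has the same property, and we replace $g$ by that part. We take $f=(f_0,g)$. The first component of any $H^1$ solution of \eqref{res} must be $\theta$, so \eqref{res} has no such solution.

\textbf{3. The viscous solutions.} The viscous system is solved by two successive linear problems, so $u^\eps=(\theta^\eps,v^\eps)$ exists for all time. By Theorem \ref{T1} for the scalar equation, $\theta^\eps$ and its tangential derivatives are bounded in $W^{1,\infty}$ and converge uniformly to those of $\theta$.

Suppose a subsequence of $v^\eps$ is bounded in $H^1(\Omega_T)$, and let $v$ be a weak limit. Then $v$ solves the second equation in \eqref{tri}. Put
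\[
h^\eps=\D_tv^\eps+\sA_1(\theta^\eps)\D_1v^\eps-\eps\D_1^2v^\eps-g .
\]
As in \eqref{ode}, $w=\D_xv^\eps$ satisfies $\eps\D_xw-\sA_2w=h^\eps$ and $w|_{x=0}=0$. Hence
\[
\int_0^\infty\eps^{-1}e^{-x\sA_2/\eps}\,\pi_+h^\eps\,dx=0 .
\]
Pair $h^\eps$ with a test function of $(t,y_1)$ and move the tangential derivatives onto the test function. The resulting functions of $x$ are bounded in $H^1(0,\infty)$, so they converge locally uniformly. We can therefore pass to the limit in the last identity, and obtain
\[
\pi_+(\D_tv+\sA_1(\theta)\D_1v-g)|_{x=0}=0 .
\]
Thus $v$ solves the residual problem, which contradicts step 2.
\end{proof}

\appendix
\section{Appendix: The tangential calculus}\label{app}

Let $S^m$ be the class of matrix symbols with $|\D_y^\alpha\D_\zeta^\mu a(y,\zeta)|\le C_{\alpha\mu}(1+|\zeta|)^{m-|\mu|}$, and let $\Op(a)=a(y,D_y)$. We use the following facts from \cite[Section 18.1]{Ho}.

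\smallskip
(i) If $a\in S^0$, then $\Op(a)$ is bounded on $L^2$.

(ii) If $a\in S^m$ and $b\in S^{m'}$, then $\Op(a)\Op(b)$ has symbol $ab-i\D_\zeta a\cdot\D_yb$ modulo $S^{m+m'-2}$.

(iii) If $a\in S^m$, then $\Op(a)^*$ has symbol $a^*$ modulo $S^{m-1}$.

\smallskip\noindent
Each resulting operator bound depends on finitely many seminorms of the symbols. Their number depends only on the dimension and the orders.

If $a\in S^1$ is supported in $|\tau|\le C|\eta|$, then
\begin{equation}\label{cone}
\|\Op(a)v\|_{L^2}+\|\Op(a)^*v\|_{L^2}\ls\|v\|_{L^2}+\|\nabla'v\|_{L^2}.
\end{equation}
Indeed, $a/(1+|\eta|^2)^{1/2}\in S^0$, so (i) gives the first bound. The second follows from the first, applied to $a^*$, and from (iii).

\end{document}
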